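\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\units}{(\mathbb{Z}/q\mathbb{Z})^\times}

\begin{document}
\title[A Short Proof of Lau's Theorem]{A Short Proof of Lau's Theorem on Residue Class Patterns of Consecutive Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{consecutive primes, residue classes, Maynard--Tao sieve}

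\begin{abstract}
Lau proved that, for squarefree $q$, any long enough sequence of reduced residue classes modulo $q$ contains an $m$-term pattern with short constant blocks which consecutive primes attain infinitely often. The proof combines a uniform version of the Maynard--Tao sieve with an Erd\H{o}s--Rankin construction.

We give a short proof directly from the classical Bombieri--Vinogradov theorem. We sieve a fixed tuple, and derive all the sieve estimates from one approximate Parseval identity, which we prove in full. The argument applies to every modulus $q$. For blocks of length at most $\lceil\log m\rceil$, it needs a sequence of only $60m$ classes in place of $60m\log m$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The residue class of a prime modulo $q$ is not expected to rule out any reduced class for the primes that follow it. To make this precise, let $p_n$ be the $n$-th prime, and for a pattern $\mathbf{c}=(c_1,\ldots,c_m)$ with entries in $\units$ write
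\[
\pi(x;q,\mathbf{c})=\#\{p_n\le x: p_{n+i-1}\equiv c_i \Mod{q}\text{ for }1\le i\le m\}.
\]
We call $\mathbf{c}$ \emph{attainable} if $\pi(x;q,\mathbf{c})\to\infty$ as $x\to\infty$. Dickson's conjecture implies that all $\varphi(q)^m$ patterns are attainable, and Lemke Oliver and Soundararajan \cite{LOS} have conjectured precise frequencies for them.

Much less has been proved. Dirichlet's theorem settles the case $m=1$, and Shiu \cite{Shiu} showed that constant patterns of any length are attainable. Banks, Freiberg, and Turnage-Butterbaugh \cite{BFT} recovered Shiu's theorem, with bounded gaps, from the Maynard--Tao theorem \cite{Maynard}. For non-constant patterns, Lau \cite{Lau} showed that each of certain explicit families has an attainable member. These families are indexed by the following maps.

\begin{defn}
For integers $m,M\ge1$ and $r\ge2$, let $J_r(m,M)$ be the set of non-decreasing maps $j:\{1,\ldots,m\}\to\{1,\ldots,M\}$ that take each value at most $r-1$ times.
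\end{defn}

\begin{thm}[{Lau \cite[Theorem 1.5]{Lau}}]\label{thm:lau}
Let $q$ be squarefree, let $m\ge1$ and $r\ge2$, and put
\[
M=\left\lceil\left(\frac{2^{3r-2}(r-1)^{2r-1}}{r!}\right)^{\frac1{r-1}}m\,\bigl(m(r-1)+r\bigr)^{\frac1{r-1}}\right\rceil.
\]
Given $a_1,\ldots,a_M\in\units$, there are infinitely many $n$ for which $(p_n,\ldots,p_{n+m-1})$ is congruent modulo $q$ to $(a_{j(1)},\ldots,a_{j(m)})$ for some $j\in J_r(m,M)$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:lau}. We obtain it in the following stronger form, proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
Let $q,m,M\ge1$ and $r\ge2$ be integers with
\begin{equation}\label{eq:M}
r!\,M^{r-1}\ge\bigl(4(r-1)\bigr)^{r-1}(2m)^r.
\end{equation}
Given $a_1,\ldots,a_M\in\units$, there is $j\in J_r(m,M)$ such that $(a_{j(1)},\ldots,a_{j(m)})$ is attainable. Moreover, this pattern is attained by infinitely many strings $p_n,\ldots,p_{n+m-1}$ of bounded diameter.
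\end{thm}

The right side of \eqref{eq:M} equals $2^{3r-2}(r-1)^{r-1}m^r$, while Lau's value of $M$ satisfies
\[
r!\,M^{r-1}\ge 2^{3r-2}(r-1)^{2r-1}m^{r-1}\bigl(m(r-1)+r\bigr)\ge 2^{3r-2}(r-1)^{2r}m^r.
\]
Hence Theorem \ref{thm:main} contains Theorem \ref{thm:lau} for every $m$ and $r$.

In Section \ref{sec:count} we deduce two consequences. The first appears in \cite{Lau} for squarefree $q$, with $60m\log m$ in place of $60m$.

\begin{cor}\label{cor:60}
For $m\ge2$ and any $q$, the conclusion of Theorem \ref{thm:main} holds with $r=\lceil\log m\rceil+1$ and $M=60m$.
\end{cor}

The second extends \cite[Corollary 1.7]{Lau} to all moduli and to our range of $M$.

\begin{cor}\label{cor:count}
Suppose that \eqref{eq:M} holds and $\varphi(q)\ge M$, and put $u=\lceil m/(r-1)\rceil$. Then the number of attainable patterns of length $m$ is at least
\[
\binom{M}{u}^{-1}\varphi(q)(\varphi(q)-1)\cdots(\varphi(q)-u+1).
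\]
\end{cor}

\section{Outline}
We fix integers $h_1<\cdots<h_k$ and cut them into $M$ blocks of equal size, with the $j$-th block lying in the class $a_j$. Let $X(n)$ count the primes among the $n+h_i$, and let $Y(n)$ count the sets of $r$ such primes that come from one block. If
\begin{equation}\label{eq:key}
X(n)>(m-1)\bigl(1+Y(n)\bigr),
\end{equation}
then some $m$ successive primes among the $n+h_i$ include at most $r-1$ from each block. As in \cite{Lau}, we find such an $n$ by estimating a first moment and an $r$-th moment against sieve weights. The proof is simpler for two reasons.

First, in Section \ref{sec:sieve} we build the weights from the functions
\[
\psi_d(n)=\prod_{p\mid d}\Bigl(\frac1p-\one_{p\mid n}\Bigr).
\]
These are nearly orthogonal, and $\psi_d$ equals $1/d$ at every prime not dividing $d$. The orthogonality statement, Lemma \ref{lem:parseval}, allows arbitrary coefficients, including sharp cutoffs. Each of the three moments we need is one application of it. This replaces the divisor sum asymptotics, the multidimensional integral inequalities and the smooth approximation in \cite[Lemmas 5.3--5.5]{Lau}.

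Second, our tuple does not grow with $n$. In Section \ref{sec:tuple} one application of the Chinese remainder theorem makes all the other integers between $n+h_1$ and $n+h_k$ composite. This replaces the Erd\H{o}s--Rankin construction in \cite[Section 6]{Lau}. The modulus involved is very small, so the zero-free region and the modified Bombieri--Vinogradov theorem in \cite[Lemma 5.1 and Theorem 5.2]{Lau} are not needed either.

The only results we quote are the Bombieri--Vinogradov theorem, the prime number theorem in progressions to a fixed modulus, and Mertens' bound $\prod_{p\le x}(1-1/p)^{-1}\ll\log x$.

\section{Acknowledgements}
Several ideas used here belong to others. Dividing a tuple into blocks, and penalising pairs of primes in a block by means of an extra Selberg sieve, is due to Banks, Freiberg, and Maynard \cite{BFM}; see also Merikoski \cite{Merikoski}. The passage from pairs to $r$-tuples is Lau's \cite{Lau}. Truncated product weights, and the probabilistic treatment of the truncation, are due to Maynard and Tao \cite{Maynard,Polymath}, and our coefficients $y_{\bd}$ play the role of Maynard's diagonalising variables. Banks, Freiberg, and Turnage-Butterbaugh \cite{BFT} used congruences to make the primes in a fixed tuple consecutive, and Lemma \ref{lem:tuple} is a variant of their device.

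For squarefree $d$, the function $\psi_d$ is a normalised Ramanujan sum. Expansions of Selberg's weights in such functions are classical; see \cite{Motohashi,Ramare}. We also recall a normalisation with $d$ in place of $\varphi(d)$ from Ford's notes \cite{Ford}, and weights made of mean-zero local factors from \cite{OpenAI}.

\section{Notation}
The letter $p$ denotes a prime, $\one_{\PP}$ is the indicator function of the primes, and $\omega(d)$ is the number of prime divisors of $d$. As usual, $\pi(x)$ counts the primes up to $x$, and $\pi(x;Q,a)$ counts those congruent to $a$ modulo $Q$. We write $[k]=\{1,\ldots,k\}$. For a tuple $\bd=(d_i)$ of positive integers we put $|\bd|=\prod_i d_i$.

Asymptotic notation refers to an integer $N\to\infty$. Implied constants and rates of convergence may depend on all fixed parameters, including $q$, $k$ and $h_1,\ldots,h_k$.

\section{An Orthogonal Form of the Maynard--Tao Sieve}\label{sec:sieve}
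We use the following classical theorem, in the form given in \cite[Section 1]{Maynard}.

\begin{thm}[Bombieri--Vinogradov]\label{thm:BV}
Let $R(x;Q)=\max_{\gcd(a,Q)=1}|\pi(x;Q,a)-\pi(x)/\varphi(Q)|$. For fixed $0<\vartheta<1/2$ and $C>0$, and all $x\ge2$,
\[
\sum_{Q\le x^{\vartheta}}R(x;Q)\ll_{\vartheta,C}\frac{x}{(\log x)^C}.
\]
\end{thm}

Fix $q\ge1$ and integers $0<h_1<\cdots<h_k$, and put
\[
z=\log\log\log N,\qquad W=q\prod_{p\le z}p,\qquad P=\prod_{z<p\le N}p,\qquad B=\frac{\varphi(W)}{W}\log N.
\]
We take $N$ so large that $z>\max(q,h_k)$. Throughout this section we assume that $b=b(N)$ is an integer with
\begin{equation}\label{eq:b}
\gcd(b+h_i,W)=1\qquad(i\in[k]).
\end{equation}
The prime number theorem gives $W\ll(\log\log N)^2$, so $W=o(B)$. Mertens' bound gives
\begin{equation}\label{eq:mertens}
\prod_{p\mid P}\Bigl(1+\frac1p\Bigr)\le\frac{\varphi(W)}{W}\prod_{p\le N}\Bigl(1-\frac1p\Bigr)^{-1}\ll B.
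\end{equation}
In this section \emph{the variables $d,e,d_i,e_i,D$ range over the positive divisors of $P$}, and $t(d)=\log d/\log N$.

\begin{lem}\label{lem:sum}
If $f$ is a fixed Riemann integrable function supported in $[0,1]$, then
\[
\sum_d\frac{f(t(d))}{d}=\Bigl(\int_0^1f(t)\,dt+o(1)\Bigr)B.
\]
\end{lem}
\begin{proof}
Let $0\le s\le1$. Summing over each reduced class modulo $W$, we see that the integers in $[1,N^s]$ coprime to $W$ have reciprocal sum $sB+O(W)$. Those that are not squarefree contribute $O(B\sum_{p>z}p^{-2})=o(B)$, and the others are the divisors of $P$ up to $N^s$. This proves the lemma for $f=\one_{[0,s]}$. The general case follows by bounding $f$ above and below by step functions.
\end{proof}

For $T\subseteq[k]$ and a tuple $\bd=(d_i)_{i\in T}$, define
\[
\psi_d(n)=\prod_{p\mid d}\Bigl(\frac1p-\one_{p\mid n}\Bigr),\qquad \psi_{\bd}(n)=\prod_{i\in T}\psi_{d_i}(n+h_i).
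\]
The $d_i$ need not be coprime to each other. Clearly
\begin{equation}\label{eq:atprime}
\psi_d(n)=1/d\qquad\text{if $n>N$ is prime.}
\end{equation}
We use the averages
\[
\langle f\rangle_0=\frac WN\sum_{\substack{N<n\le2N\\ n\equiv b\Mod W}}f(n),\qquad
\langle f\rangle_\ell=\frac{\varphi(W)}{\Pi_\ell}\sum_{\substack{N<n\le2N\\ n\equiv b\Mod W}}\one_{\PP}(n+h_\ell)f(n)\quad(\ell\in[k]),
\]
where $\Pi_\ell=\pi(2N+h_\ell)-\pi(N+h_\ell)\sim N/\log N$. Thus
\begin{equation}\label{eq:convert}
\langle\one_{\PP}(n+h_\ell)f(n)\rangle_0=(1+o(1))B^{-1}\langle f\rangle_\ell\qquad(\ell\in[k]).
\end{equation}
All of these averages satisfy the same approximate Parseval identity.

\begin{lem}\label{lem:parseval}
Fix $0<\theta<1/4$ and $\ell\in\{0,1,\ldots,k\}$, and let $T=[k]\setminus\{\ell\}$. Uniformly over all real coefficients $y_{\bd}$, indexed by $\bd=(d_i)_{i\in T}$ and vanishing for $|\bd|>N^\theta$, we have
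\[
\Bigl\langle\Bigl(\sum_{\bd}y_{\bd}\psi_{\bd}\Bigr)^2\Bigr\rangle_\ell=\sum_{\bd}\frac{y_{\bd}^2}{|\bd|}+o\Bigl(B^{\#T}\max_{\bd}y_{\bd}^2\Bigr).
\]
\end{lem}
\begin{proof}
Let $\xi$ be a uniformly random residue modulo $P$, conditioned on $\gcd(\xi+h_\ell,P)=1$ if $\ell\ne0$. Its reductions modulo the primes $p\mid P$ are independent. Put $K(\bd,\be)=\E\,\psi_{\bd}(\xi)\psi_{\be}(\xi)$. After expanding the square, it is enough to show that
\begin{align}
\sum_{\bd,\be}\Bigl|K(\bd,\be)-\frac{\one_{\bd=\be}}{|\bd|}\Bigr|&=o(B^{\#T}),\label{eq:model}\\
\sum_{|\bd|,|\be|\le N^\theta}\bigl|\langle\psi_{\bd}\psi_{\be}\rangle_\ell-K(\bd,\be)\bigr|&=o(1).\label{eq:transfer}
\end{align}

\emph{Proof of \eqref{eq:model}.} Fix $p\mid P$, and let $u_i=\psi_p(\xi+h_i)$ for $i\in T$. Since $p>h_k$, the events $p\mid\xi+h_i$ are disjoint, and each has probability $1/p$ (if $\ell=0$) or $1/(p-1)$ (if $\ell\neq0$). Hence
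\[
|u_i|\le1,\qquad \E u_i=O(p^{-2}),\qquad \E u_i^2=p^{-1}+O(p^{-2}),\qquad \E|u_iu_{i'}|=O(p^{-2})\quad(i\ne i').
\]
It follows that for all $I,I'\subseteq T$,
\begin{equation}\label{eq:local}
\E\prod_{i\in I}u_i\prod_{i\in I'}u_i=\one_{I=I'}\,p^{-\#I}+O(p^{-2});
\end{equation}
note that both sides are $O(p^{-2})$ when $\#(I\cup I')\ge2$.

Choosing a pair $(\bd,\be)$ amounts to choosing freely, for each $p\mid P$, the sets $I=\{i:p\mid d_i\}$ and $I'=\{i:p\mid e_i\}$. The product over $p$ of the left sides of \eqref{eq:local} is then $K(\bd,\be)$, and the product of the main terms is $\one_{\bd=\be}/|\bd|$. We apply the inequality $|\prod(\alpha_p+\varepsilon_p)-\prod\alpha_p|\le\prod(\alpha_p+|\varepsilon_p|)-\prod\alpha_p$, valid for $\alpha_p\ge0$, and sum over all choices. By \eqref{eq:mertens}, the left side of \eqref{eq:model} is at most
\[
\prod_{p\mid P}\Bigl(\Bigl(1+\frac1p\Bigr)^{\#T}+O(p^{-2})\Bigr)-\prod_{p\mid P}\Bigl(1+\frac1p\Bigr)^{\#T}\ll\frac{B^{\#T}}{z}.
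\]

\emph{Proof of \eqref{eq:transfer}.} For $D\le N^{2\theta}$ let
\[
\Delta(D)=\max_a\bigl|\langle\one_{n\equiv a\Mod D}\rangle_\ell-\Pr(\xi\equiv a\Mod D)\bigr|.
\]
We claim that for every fixed $C>0$,
\begin{equation}\label{eq:Delta}
\Delta(D)\ll\frac{\log N}{D},\qquad\sum_{D\le N^{2\theta}}\Delta(D)\ll(\log N)^{-C}.
\end{equation}
The first bound follows from $\one_{\PP}\le1$ and $D/\varphi(D)\ll\log N$. For $\ell=0$ the second follows from $\Delta(D)\le W/N$. Suppose $\ell\ne0$. If $\gcd(a+h_\ell,D)>1$, both terms in the definition of $\Delta(D)$ vanish. Otherwise the probability is $1/\varphi(D)$, and by \eqref{eq:b} the average counts primes $n+h_\ell$ in one reduced class modulo $WD$. Therefore
\[
\Delta(D)\le\frac{\varphi(W)}{\Pi_\ell}\bigl(R(N+h_\ell;WD)+R(2N+h_\ell;WD)\bigr),
\]
and Theorem \ref{thm:BV} gives the claim, because $2\theta<1/2$ and $W\ll\log N$.

Given $|\bd|,|\be|\le N^\theta$, let $D\le N^{2\theta}$ be the least common multiple of all the $d_i$ and $e_i$. Each $D$ arises from at most $4^{k\omega(D)}$ pairs. The function $\psi_{\bd}\psi_{\be}$ has period $D$. Since $|\psi_p|\le1$ and $\sum_{a\bmod p}|\psi_p(a)|\le2$, the Chinese remainder theorem gives $\sum_{a\bmod D}|\psi_{\bd}(a)\psi_{\be}(a)|\le2^{\omega(D)}$. So, with $\kappa=2\cdot4^k$, the left side of \eqref{eq:transfer} is at most
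\[
\sum_{D\le N^{2\theta}}\kappa^{\omega(D)}\Delta(D)\ll\Bigl(\log N\prod_{p\mid P}\Bigl(1+\frac{\kappa^2}{p}\Bigr)\Bigr)^{1/2}(\log N)^{-C/2}\ll(\log N)^{(\kappa^2+1-C)/2},
\]
by Cauchy--Schwarz, \eqref{eq:Delta} and \eqref{eq:mertens}. Taking $C=\kappa^2+2$ completes the proof.
\end{proof}

We now choose the weights and apply Lemma \ref{lem:parseval} three times.

\begin{lem}\label{lem:moments}
Fix an integer $r\ge2$ and reals $\lambda\ge1$ and $0<\tau<1/(4(r-1))$. If $k$ is large enough in terms of $r,\lambda,\tau$, then there are weights $w_n\ge0$ with the following properties.
\begin{enumerate}
\item $\langle w_n\rangle_0\le1+o(1)$.
\item For each $\ell\in[k]$,
\[
\langle\one_{\PP}(n+h_\ell)\,w_n\rangle_0\ge\frac{\lambda-1/2}{k}+o(1).
\]
\item For each $S\subseteq[k]$ with $\#S=r$,
\[
\Bigl\langle w_n\prod_{i\in S}\one_{\PP}(n+h_i)\Bigr\rangle_0\le\tau^{1-r}\Bigl(\frac\lambda k\Bigr)^r+o(1).
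\]
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\delta>0$ such that $\theta=2\delta+(r-1)\tau$ is less than $1/4$. Put $\beta=\lambda/(\log(k+1))^2$, and take $k$ so large that $\beta\le\delta$ and $\delta\log(k+1)\ge2\lambda^2$. Let
\[
g(t)=\frac{\sqrt{\beta/k}}{t}\quad\text{for }\frac{\beta}{k+1}\le t\le\beta,\qquad g(t)=0\quad\text{otherwise},
\]
and write $g_d=g(t(d))$ and $g_{\bd}=\prod_ig_{d_i}$, so that $0\le g_{\bd}\ll1$. Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:GVU}
G:=\sum_d\frac{g_d}{d}\sim B\sqrt{\frac\lambda k},\qquad V:=\sum_d\frac{g_d^2}{d}\sim B,\qquad U:=\sum_d\frac{t(d)g_d^2}{d}\sim\frac{\lambda B}{k\log(k+1)}.
\end{equation}
Our weights are
\[
w_n=B^{-k}L(n)^2,\qquad L(n)=\sum_{\substack{\bd=(d_1,\ldots,d_k)\\|\bd|\le N^{2\delta}}}g_{\bd}\psi_{\bd}(n).
\]
Suppose that $n>N$ and that $n+h_i$ is prime for all $i$ in a set $S\subseteq[k]$. By \eqref{eq:atprime}, $L(n)$ is then equal to
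\[
L_S(n):=\sum_{\bd=(d_i)_{i\notin S}}\gamma_S(\bd)g_{\bd}\psi_{\bd}(n),\qquad\text{where}\quad\gamma_S(\bd)=\sum_{\substack{\be=(e_i)_{i\in S}\\|\bd||\be|\le N^{2\delta}}}\frac{g_{\be}}{|\be|}.
\]
Here $0\le\gamma_S(\bd)\le G^{\#S}$, and $\gamma_S(\bd)=0$ for $|\bd|>N^{2\delta}$.

\smallskip
(1) Lemma \ref{lem:parseval} with $\ell=0$ gives $\langle L^2\rangle_0\le V^k+o(B^k)=(1+o(1))B^k$.

\smallskip
(2) Take $S=\{\ell\}$. Since $\beta\le\delta$, we have $\gamma_S(\bd)=G$ whenever $|\bd|\le N^\delta$. Hence for every $\bd$,
\[
\gamma_S(\bd)^2\ge G^2\Bigl(1-\frac1\delta\sum_{i\ne\ell}t(d_i)\Bigr),
\]
the bracket being negative when $|\bd|>N^\delta$. The coefficients of $L_S$ are $O(B)$, so Lemma \ref{lem:parseval} and \eqref{eq:GVU} give
\begin{align*}
\langle L^2\rangle_\ell=\langle L_S^2\rangle_\ell&\ge G^2\Bigl(V^{k-1}-\frac{k-1}{\delta}UV^{k-2}\Bigr)+o(B^{k+1})\\
&\ge\frac\lambda k\Bigl(1-\frac{\lambda}{\delta\log(k+1)}+o(1)\Bigr)B^{k+1}.
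\end{align*}
Now (2) follows from \eqref{eq:convert} and $\delta\log(k+1)\ge2\lambda^2$.

\smallskip
(3) Pick $\ell\in S$. Let $Z=\sum_{e\le N^\tau}1/e$, so that $Z\sim\tau B$ by Lemma \ref{lem:sum}, and put
\[
\widetilde L(n)=L_S(n)\prod_{i\in S\setminus\{\ell\}}\Bigl(\frac1Z\sum_{e\le N^\tau}\psi_e(n+h_i)\Bigr).
\]
If $n>N$ and $n+h_i$ is prime for all $i\in S$, then each bracket equals $1$ by \eqref{eq:atprime}, and so $\widetilde L(n)=L(n)$. Thus for all $n>N$,
\[
L(n)^2\prod_{i\in S}\one_{\PP}(n+h_i)\le\one_{\PP}(n+h_\ell)\widetilde L(n)^2.
\]
When multiplied out, $\widetilde L$ is a combination of the $\psi_{\bd}$ with $\bd$ indexed by $[k]\setminus\{\ell\}$ and $|\bd|\le N^\theta$. Its coefficients are $O(G^rZ^{1-r})=O(B)$. By Lemma \ref{lem:parseval} and \eqref{eq:GVU},
\[
\langle\widetilde L^2\rangle_\ell\le G^{2r}V^{k-r}Z^{1-r}+o(B^{k+1})=\Bigl(\tau^{1-r}\Bigl(\frac\lambda k\Bigr)^r+o(1)\Bigr)B^{k+1},
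\]
and (3) follows from \eqref{eq:convert}.
\end{proof}

When $M\mid k$, we divide $[k]$ into $M$ \emph{blocks} of size $k/M$, placing $i$ in block number $\lceil iM/k\rceil$.

\begin{prop}\label{prop:window}
Suppose that $m,r,M$ satisfy \eqref{eq:M}, and let $k$ be a multiple of $M$ that is large enough in terms of $m,r,M$. Let $h_1,\ldots,h_k$ and $b$ be as above. Then for every large $N$ there is $n\in(N,2N]$ with $n\equiv b\Mod W$ such that the increasing list of indices $i$ with $n+h_i$ prime has $m$ successive entries, at most $r-1$ of which lie in any one block.
\end{prop}
\begin{proof}
Take $\lambda=2m-1$. Since $\lambda<2m$, condition \eqref{eq:M} allows us to choose $0<\tau<1/(4(r-1))$ with $\tau^{1-r}\lambda^r\le r!\,M^{r-1}$. Let $X(n)$ be the length of the list, and let $Y(n)$ be the number of sets of $r$ entries that lie in a single block. Lemma \ref{lem:moments} gives
\begin{align*}
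\langle X(n)w_n\rangle_0&\ge2m-\tfrac32+o(1),\\
\langle Y(n)w_n\rangle_0&\le M\,\frac{(k/M)^r}{r!}\,\tau^{1-r}\Bigl(\frac\lambda k\Bigr)^r+o(1)\le1+o(1),
\end{align*}
as well as $\langle w_n\rangle_0\le1+o(1)$. Hence
\[
\bigl\langle\bigl(X(n)-(m-1)(1+Y(n))\bigr)w_n\bigr\rangle_0\ge\tfrac12+o(1),
\]
and for large $N$ some $n$ in the average satisfies \eqref{eq:key}.

For this $n$, the list has $X(n)-m+1>(m-1)Y(n)$ windows of $m$ successive entries. A given set of $r\ge2$ entries lies in at most $m-1$ windows. So some window contains none of the sets counted by $Y(n)$, as required.
\end{proof}

\section{A Fixed Tuple Construction}\label{sec:tuple}
It remains to choose $h_1,\ldots,h_k$ and $b$.

\begin{lem}\label{lem:tuple}
Given $c_1,\ldots,c_k\in\units$, there are integers $0<h_1<\cdots<h_k$ with $h_i\equiv c_i\Mod q$ and the following property. For any $z>h_k$ and $W=q\prod_{p\le z}p$, there is a multiple $b$ of $q$ such that
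\[
\{h\in\mathbb{Z}:h_1\le h\le h_k,\ \gcd(b+h,W)=1\}=\{h_1,\ldots,h_k\}.
\]
\end{lem}
\begin{proof}
By the prime number theorem in progressions modulo $q$, for some large $x>\max(q,k+1)$ we can pick primes $h_i\equiv c_i\Mod q$ with $ix<h_i\le(i+1)x$. Then $h_k<h_1^2$. Write $W=h_1\cdots h_kW'$, so that $q\mid W'$ and no $h_i$ divides $W'$. By the Chinese remainder theorem, choose a multiple $b$ of $W'$ which avoids the classes $-h_1,\ldots,-h_k$ modulo each of the primes $h_i$. This is possible because $h_i>k$. Then each $b+h_i$ is coprime to $W$.

Any other integer $h\in[h_1,h_k]$ has a prime factor $p\notin\{h_1,\ldots,h_k\}$, because $1<h<h_1^2$. Since $p\le z$, this prime divides $W'$, and so it divides $b+h$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$ as in Proposition \ref{prop:window}, and fix $h_1,\ldots,h_k$ by applying Lemma \ref{lem:tuple} with $c_i=a_{\lceil iM/k\rceil}$. For each large $N$, that lemma with $z=\log\log\log N$ supplies a multiple $b$ of $q$ satisfying \eqref{eq:b}. Let $n\in(N,2N]$ and the successive entries $i_1<\cdots<i_m$ be given by Proposition \ref{prop:window}.

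Since $n\equiv b\Mod W$, every integer in $[n+h_1,n+h_k]$ other than the $n+h_i$ has a prime factor at most $z$, and is therefore composite. Hence $n+h_{i_1},\ldots,n+h_{i_m}$ are consecutive primes, and they lie in an interval of length $h_k-h_1$. Put $j(s)=\lceil i_sM/k\rceil$. This map is non-decreasing and takes each value at most $r-1$ times, so $j\in J_r(m,M)$. As $q\mid n$, we have
\[
n+h_{i_s}\equiv a_{j(s)}\Mod q\qquad(1\le s\le m).
\]
The set $J_r(m,M)$ is finite, so the same $j$ occurs for arbitrarily large $N$.
\end{proof}

\section{Consequences for Attainable Patterns}\label{sec:count}
\begin{proof}[Proof of Corollary \ref{cor:60}]
With $s=r-1=\lceil\log m\rceil\ge1$, condition \eqref{eq:M} reads
\[
M^s\ge(8m)^s\cdot m\cdot\frac{2s^s}{(s+1)!}.
\]
We have $m\le e^s$ and $2s^s/(s+1)!\le s^s/s!\le e^s$. So it suffices that $M\ge8e^2m$, and $8e^2<60$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
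We phrase the counting argument of \cite[Section 8]{Lau} as a union bound. Choose $(a_1,\ldots,a_M)$ uniformly among the sequences of distinct reduced classes. Fix a pattern $\mathbf c$ of length $m$, and let $v$ be its number of maximal constant runs. If $\mathbf c=(a_{j(1)},\ldots,a_{j(m)})$ for some $j\in J_r(m,M)$, then $u\le v\le M$, and the values of the runs form a subsequence of $(a_1,\ldots,a_M)$. This has probability at most
\[
\binom Mv\prod_{i=0}^{v-1}\frac1{\varphi(q)-i}=\frac1{v!}\prod_{i=0}^{v-1}\frac{M-i}{\varphi(q)-i}\le\binom Mu\prod_{i=0}^{u-1}\frac1{\varphi(q)-i}.
\]
By Theorem \ref{thm:main}, these probabilities have sum at least $1$ as $\mathbf c$ runs over the attainable patterns, and the corollary follows.
\end{proof}

\end{document}
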